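# On the size and stability of fairy circles and localized patches under strong nonlocal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fairy circles and localized patches in the Nagumo model with a Lorentzian competition kernel that decays as $r^{-n}$. The existing theory of these structures is formal and one-dimensional. For small coupling intensity, we prove their existence and determine their stability in one and two dimensions. In one dimension they are nonlinearly stable, and the known width law is asymptotically exact at fixed intensity. In the plane, with $2<n\le3$, they are stable only between a fold and an elliptical instability, so their diameter cannot diverge at the Maxwell point. As the intensity vanishes, the ratio of the largest to the smallest stable diameter tends to $[3(4-n)/n]^{1/(3-n)}$ for $n<3$ and to $e^{4/3}$ for $n=3$. This number always lies between 3 and 3.8. For $n>3$ the structures are unstable. We also obtain the diameter as a function of aridity, and prove that noncircular stationary structures exist.

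## I. Introduction

A bistable medium can hold a bounded domain of one uniform state inside the other. Drylands offer two examples: bare disks in grassland, called fairy circles, and vegetated patches on bare soil. One way to stabilize such domains is a nonlocal coupling whose kernel decays more slowly than any exponential. A coupling of this kind is called strong, and it can make fronts repel each other [1].

Escaff, Fernandez-Oto, Clerc and Tlidi [2] applied this mechanism to a Nagumo model with aridity $\alpha$ and a Lorentzian kernel of intensity $\epsilon$, range $\sigma$ and exponent $n$. A formal first-order calculation in one dimension gave the width of both structures, which for $n=2$ is $3\epsilon\sigma/(\pi|\alpha-1/2|)$. Their two-dimensional results are numerical. Simulations of a related model [3] found that circles disappear below one aridity and lose their shape above another, but gave no formula for either threshold.

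The closest theory concerns sharp interfaces. Collapse and elliptical instability of a disk with dipolar repulsion are classical for magnetic bubbles [4] and lipid monolayers [5]. Rigorous results on balls of fixed volume for nonlocal perimeter energies appear in [6–8]. For local vegetation models, radial patterns have been constructed near a Turing point [9] and at large amplitude [10], where large spots were found to be unstable. None of these works treats the model of [2], whose fronts have finite thickness and algebraic tails.

Here we analyze that model directly. We prove the one-dimensional law of [2] and show that its leading coefficient has no correction in $\epsilon$. In the plane we locate both ends of the stability interval, controlling all angular modes, and show that $n=3$ is the critical exponent. The limiting numbers are those suggested by sharp interfaces: $e^{4/3}$ can be read off from monolayer theory [5], and our angular integrals for $n<3$ are of the kind computed in [6]. The contribution of this paper is to establish the thresholds, the size law and nonlinear stability for the full evolution equation.

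Section II presents the model. Section III constructs closed fronts and bounds their tails. Section IV derives their size and stability, and collects the results in a theorem describing the bifurcation diagram. Section V concludes.

## II. The Nagumo model

The biomass $u(x,t)$, with $x\in\mathbb R^d$ and $d=1$ or $2$, obeys [2]

$$\partial_tu=u(\alpha-u)(u-1)+\nabla^2u+\epsilon u\,(u^2-f*u^2),\tag{1}$$

where $\epsilon>0$, $r=|x|$, and

$$f(r)=\frac{N_n}{1+(r/\sigma)^n},\qquad \int f\,dx=1,\qquad n=d+s,\quad s>0 .$$

With $A=N_n\sigma^n$ we have $f\le Ar^{-n}$, with asymptotic equality at infinity. We put $\eta=\alpha-\frac12$, so that the local term is $g(u)-\eta u(1-u)$ with $g(u)=u(1-u)(u-\frac12)$. The parameters $n$ and $\sigma$ are fixed. Constants $C$ do not depend on $\epsilon$ or on the size of the structure. We write $\langle t\rangle=\sqrt{1+t^2}$.

The linearization about a stationary state $u$ is the self-adjoint operator

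$$L\psi=\nabla^2\psi+\big[g'(u)-\eta(1-2u)+\epsilon(3u^2-f*u^2)\big]\psi-2\epsilon u\,f*(u\psi).\tag{2}$$

We call $u$ *stable* if small $H^1$ perturbations remain small and the solution converges exponentially to a translate of $u$. We call it *unstable* if $L$ has a positive eigenvalue, which implies nonlinear instability [11, Theorem 5.1.3].

We use the following principle for parabolic equations [12, Theorem 2.1]. Suppose that an equilibrium lies on a smooth manifold of equilibria with tangent space $\ker L$, that zero is a semisimple eigenvalue, and that the rest of the spectrum lies in the open left half-plane. Then the equilibrium is Lyapunov stable, and nearby solutions converge exponentially to points of the manifold. The regularity hypotheses hold here, because $L$ is self-adjoint with domain $H^2$ and the nonlinearity is smooth from $H^1$ to $L^2$.

## III. Fronts

For $\epsilon=\eta=0$, the motionless front is

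$$U(z)=\tfrac12\Big(1+\tanh\frac z{2\sqrt2}\Big),\qquad \tau\equiv\int U'^2dz=\frac1{6\sqrt2}.$$

We look for a closed front of prescribed radius $R$, meaning a radial stationary state with $u(R)=\frac12$, and we treat the aridity as an unknown. In one dimension, radial means even. Let $\varsigma=+1$ for a fairy circle and $\varsigma=-1$ for a patch, and set

$$u_0=U\big(\varsigma(\langle r\rangle-\langle R\rangle)\big),\quad p=u_0(1-u_0),\quad z=r-R,\quad \delta=\epsilon+1/R .$$

Throughout, $\delta$ is small. We have $g'(u_0)=3p-\frac12$, $p\le Ce^{-|z|/\sqrt2}$, and $\nabla^2u_0+g(u_0)=O(1/R)$ uniformly.

**Existence.** Let $G>0$ be the kernel of $(\frac12-\nabla^2)^{-1}$, and let $Y$ be the space of radial functions that are bounded in $C^1$. Closed fronts are the zeros in $Y\times\mathbb R$ of

$$\mathcal G(u,\eta)=\Big(u-G*\big[\tfrac u2+g(u)-\eta u(1-u)+\epsilon u(u^2-f*u^2)\big],\ u(R)-\tfrac12\Big).$$

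We have $\mathcal G(u_0,0)=O(\delta)$. The derivative of $\mathcal G$ differs by $O(\epsilon+\|u-u_0\|+|\eta|)$ from

$$T(\phi,\eta)=\big(\phi-G*(3p\phi-\eta p),\ \phi(R)\big),$$

which is the identity plus a compact operator.

The operator $T$ is bounded below uniformly for large $R$. Otherwise there would be $R_j\to\infty$ and unit vectors $(\phi_j,\eta_j)$ with $T(\phi_j,\eta_j)\to0$. Along a subsequence, $\eta_j\to\eta$ and $\phi_j(R_j+z)$ converges locally uniformly to a bounded solution of

$$\phi''+g'(U)\phi=\eta\,U(1-U),\qquad\phi(0)=0.\tag{3}$$

Integration against $U'$ gives $\eta=0$. Then $\phi$ is a multiple of $U'$, and so it vanishes. Since $p$ decays, $p\phi_j\to0$ uniformly. The definition of $T$ now gives $\phi_j\to0$ in $Y$, a contradiction.

Hence $T$ has a uniformly bounded inverse. The contraction principle gives exactly one zero of $\mathcal G$ in a ball of fixed small radius around $(u_0,0)$, and it satisfies

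$$\|u-u_0\|_{C^1}+|\eta|\le C\delta.\tag{4}$$

This solution is smooth in $x$, with bounded derivatives. By the implicit function theorem it is $C^1$ in $R$. Wherever $u\le0$, Eq. (1) has the form $\nabla^2u=a(x)u$ with $a\ge\frac14$, so the maximum principle gives $u>0$.

**Tails.** Define

$$\rho(x)=\int_{|x'|=R}f(|x-x'|)\,dS(x'),$$

which is a sum over two points if $d=1$. Direct integration gives

$$C^{-1}\langle z\rangle^{-n}\le\rho\le C\langle z\rangle^{-1-s}\min(1,R/r)^{d-1}.\tag{5}$$

In particular $p\le C\rho$. The convolutions of $f$ with $f$, $G$ and $|\nabla G|$ are at most $Cf$. Therefore the corresponding convolutions of $\rho$ are at most $C\rho$.

By (4),

$$L=\nabla^2-\tfrac12+3p+P,\qquad|P\psi|\le C\delta\,(|\psi|+f*|\psi|).\tag{6}$$

Thus the essential spectrum of $L$ lies below $-\frac14$. Moreover, a bounded solution of $L\psi=0$ satisfies $\psi=G*(3p\psi)+G*P\psi$. The map $\psi\mapsto G*P\psi$ is a contraction for both norms $\|\psi\|_\infty$ and $\|\psi/\rho\|_\infty$. Summing the Neumann series, we obtain

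$$|\psi|+|\nabla\psi|\le C\|\psi\|_\infty\,\rho.\tag{7}$$

Let $v=u'(r)$ and $V=uv$. Applying (7) to the translation modes $\partial_iu$, and using $v(0)=0$, gives

$$|v|+|v'|\le C\rho,\qquad |v|\le CR^{-1-s}\min(1,r)\ \text{ for }r\le R/2.\tag{8}$$

So $u$ has a limit at infinity. This limit is a uniform state, and by (4) it is 1 for a fairy circle and 0 for a patch.

At the center, (8) gives $\nabla^2u=O(R^{-1-s})$ and $u^2-f*u^2=O(R^{-s})$. Equation (1) then yields

$$e_0\equiv u(0)(1-u(0))=O(\epsilon R^{-s}+R^{-1-s}),\qquad\int_0^\infty V\,dr=\frac\varsigma2+O(R^{-s}).\tag{9}$$

**Averages over the front.** The nonlocal quantities below have the form

$$\mathcal A[\Psi]=\int_0^\infty\!\!\int_0^\infty V(r_1)V(r_2)\Psi(r_1,r_2)\,dr_1dr_2 .$$

We write $z_i=r_i-R$, $y=r_1-r_2$ and $\bar r=\sqrt{r_1r_2}$. Put $\omega=1$ if $d=1$, and $\omega=\langle z\rangle^{s/4}[(R/r)^{3/4}+r/R]$ if $d=2$. From (5),

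$$\int_{|z|>Z}\rho\,\omega\,dr\le CZ^{-3s/4}\qquad(1\le Z\le R/2).\tag{10}$$

Call $\Psi$ *admissible* if $|\Psi|\le C\omega(r_1)\omega(r_2)$. For such $\Psi$, Eqs. (4) and (8)–(10) give three rules. The convergence of $\Psi$ is meant uniformly for bounded $z_1,z_2$.

1. $\mathcal A[\Psi]$ is bounded, even with $V$ replaced by $\rho$.
2. If $\Psi$ tends to a constant $\Psi_\infty$ as $R\to\infty$, then $\mathcal A[\Psi]\to\Psi_\infty/4$, uniformly in $\epsilon$.
3. If $\Psi$ tends to an even function $\Psi_\infty(y)$, then as $\delta\to0$,
$$\mathcal A[\Psi]\to\iint(UU')(z_1)\,(UU')(z_2)\,\Psi_\infty(z_1-z_2)\,dz_1dz_2 .$$

In the plane we also need $I=\int_0^\infty v^2\,dr/r$. By (4) and (8),

$$RI=\int_0^\infty v^2dr+O(1/R)=\tau+o(1).\tag{11}$$

In two dimensions, $o(1)$ always refers to $\delta\to0$.

## IV. Localized vegetation patterns

We treat both structures together through $\mu=-\varsigma\eta$. This parameter equals $\frac12-\alpha$ for a fairy circle and $\alpha-\frac12$ for a patch.

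### A. Width of fairy circles and localized patches

Let $B(r_1,r_2)$ be the convolution of $f$ with the indicator of the ball of radius $r_2$, evaluated at radius $r_1$. Since $u^2(r_1)=u^2(\infty)-2\int_{r_1}^\infty V\,dr$,

$$(u^2-f*u^2)(r_1)=2\int_0^\infty V(r_2)\big[B(r_1,r_2)-\mathbf 1_{r_1<r_2}\big]dr_2 .$$

We multiply the stationary equation by $v$, integrate with respect to $dr$, and symmetrize in $r_1,r_2$. The result is

$$\mu\big[\tfrac16+O(e_0^2)\big]=\epsilon\,\mathcal A[H]-(d-1)I-\tfrac14e_0^2,\qquad H=1-B(r_1,r_2)-B(r_2,r_1).\tag{12}$$

**One dimension.** Here $H=2\int_{r_1+r_2}^\infty f$. By (8), the square $r_1,r_2<R/2$ contributes $O(R^{-2s})$ to $\mathcal A[H]$. Outside it, $(2R)^sH$ is admissible and tends to $2A/s$. Rule 2 and (9) give

$$\mu=\frac{3\epsilon A}{s\,(2R)^s}\,[1+o(1)]\qquad(R\to\infty,\ \epsilon R\ge1).\tag{13}$$

This does not require $\epsilon\to0$. The coupling deforms the front, but only the jump of $u^2$ enters the leading term.

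**Two dimensions.** Set $q=2\sin(\theta/2)$ and

$$f_m=\int_0^{2\pi}f\big(\sqrt{y^2+\bar r^2q^2}\big)\cos m\theta\,d\theta,$$

$$k(y,\bar r)=f_0-f_1=\frac12\int_0^{2\pi}q^2f\big(\sqrt{y^2+\bar r^2q^2}\big)\,d\theta .$$

We have $\partial_{r_2}B=r_2f_0$, and the divergence theorem gives $\partial_{r_1}B=-r_2f_1$. Hence $(\partial_{r_1}+\partial_{r_2})H=-(r_1+r_2)k$. When both radii grow at fixed $y$, the disks become half-planes and $H\to0$. Integrating in this direction,

$$H=\int_{\bar r}^\infty2\xi\,k(y,\xi)\,d\xi.\tag{14}$$

*The case $2<n<3$.* Let

$$C_s=\int_0^{2\pi}q^{-s}d\theta=\frac{2\pi\,\Gamma(1-s)}{\Gamma(1-s/2)^2}.$$

Then $k\le\frac12AC_s\bar r^{-2-s}$ and $H\le(AC_s/s)\bar r^{-s}$. By dominated convergence, both bounds are asymptotic equalities for bounded $y$. Thus $R^sH$ is admissible, and (12) becomes

$$\mu=\frac{3\epsilon AC_s}{2sR^s}[1+o(1)]-\frac{1+o(1)}{\sqrt2R}.\tag{15}$$

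The leading expression is largest at

$$R_-=\left(\frac{\sqrt2}{3\epsilon AC_s}\right)^{1/(1-s)}.\tag{16}$$

*The case $n=3$.* The two main terms of (12) now nearly cancel, so one more order is needed. The substitution $t=\xi q$ gives

$$\xi^3k(y,\xi)=\int_0^{2\xi}\frac{t^2f(\sqrt{y^2+t^2})}{\sqrt{1-t^2/4\xi^2}}\,dt=\int_0^{2\xi}t^2f(\sqrt{y^2+t^2})\,dt+E.\tag{17}$$

Here $0\le E\le A\log2$, and $E\to A\log 2$ as $\xi\to\infty$ with $y$ bounded. For $t\ge\langle y\rangle$, the last integrand is $A/t+O(\langle y\rangle^2t^{-3})$. Consequently $\xi^3k=A\log_+(\xi/\langle y\rangle)+O(1)$ everywhere, and $\xi^3k-A\log\xi$ converges locally uniformly to an even function of $y$.

It follows that $(R/\bar r)(\bar r^3k-A\log R)$ is admissible and satisfies rule 3. Also $\mathcal A[R/\bar r]=\frac14+O(R^{-1}\log R)$, by (5), (8) and (9). Therefore

$$R\,\mathcal A[\bar r^2k]=\tfrac A4\log R+\tau_2+o(1),\tag{18}$$

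where $\tau_2$ depends only on $\sigma$.

Next let $R\ge\epsilon^{-2}$ and $\phi=u-u_0$. By (4), $(\phi,\eta)/\epsilon$ is bounded. In the variable $\varsigma z$, each of its local $C^1$ limit points is a bounded solution of

$$\phi_1''+g'(U)\phi_1-\eta_1U(1-U)=-U(U^2-\bar f*U^2),\qquad\phi_1(0)=0,$$

where $\bar f$ is the one-dimensional marginal of $f$. The argument following (3) shows that this solution is unique. Since $|\phi'|\le C\min(\epsilon,\rho)$, we have $\int\phi'^2\le C\epsilon^{5/4}\int\rho^{3/4}=o(\epsilon)$. Hence

$$RI=\tau+\epsilon\tau_1+o(\epsilon),\qquad \tau_1=2\int U'\phi_1'\,dz .$$

Define

$$R_-=\kappa\exp\frac1{3\sqrt2\,\epsilon A},\qquad\kappa=e^{2(\tau_1-2\tau_2)/A}.\tag{19}$$

The constant $\kappa$ depends only on $\sigma$. For $R\ge\epsilon^{-2}$ we have shown that

$$\beta_0\equiv I-2\epsilon\mathcal A[\bar r^2k]=-\frac{\epsilon A}{2R}\Big[\log\frac R{R_-}+o(1)\Big].\tag{20}$$

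Finally, (14) gives

$$H-2\bar r^2k=\int_{\bar r}^\infty2\xi^{-2}\big[\xi^3k(y,\xi)-\bar r^3k(y,\bar r)\big]d\xi .$$

By (17), the bracket has modulus at most $A\log(2\xi/\bar r)$, and it tends to $A\log(\xi/\bar r)$ at fixed $\xi/\bar r$. So $R(H-2\bar r^2k)$ is admissible and tends to $2A$. Equation (12) becomes

$$\mu=\frac{3\epsilon A}R\Big[1+\log\frac R{R_-}+o(1)\Big]\tag{21}$$

for $R$ comparable to $R_-$.

### B. Stability

In the plane we decompose perturbations into the angular modes $\cos m\theta$ and $\sin m\theta$. On the line, $m=0$ and $m=1$ denote even and odd perturbations. Radial amplitudes carry the product $(a,b)=\int_0^\infty ab\,r^{d-1}dr$, with norm $\|\cdot\|$, and the norm $\|\chi\|_{H^1}^2=\|\chi\|^2+\|\chi'\|^2$. Let $Q_m$ be the quadratic form of $-L$ on mode $m$.

Perturbations that vanish on the front are damped:

$$Q_m(\chi)\ge c_0\|\chi\|_{H^1}^2\qquad\text{if }\chi(R)=0,\tag{22}$$

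with $c_0>0$ independent of $m$, $\epsilon$ and $R$. To prove this, drop the nonnegative centrifugal term and use (6). Split $\chi$ by a quadratic partition of unity subordinate to $|z|<2\sqrt R$ and $|z|>\sqrt R$, at a cost $O(1/R)\|\chi\|^2$.

On the outer part, $p=o(1)$. On the inner part, the weight $r^{d-1}$ is constant up to a factor $1+o(1)$, and the operator reduces to $-\partial_z^2+\frac12-3U(1-U)$ with a Dirichlet condition at $z=0$. Its ground state on each half-line is $\sinh(z/2\sqrt2)/\cosh^2(z/2\sqrt2)$, with eigenvalue $\frac38$. Thus $Q_m(\chi)\ge\frac14\|\chi\|^2$. Combining this with $Q_m(\chi)\ge\|\chi'\|^2-C\|\chi\|^2$ proves (22).

Since $v(R)\ne0$, every amplitude can be written as $\psi=av+\chi$ with $\chi(R)=0$. Translation invariance gives $Q_1(\psi)=Q_1(\chi)$. Hence $Q_1\ge0$, and its kernel consists of the translations. By Section II and the bound on the essential spectrum, the structure is stable if $Q_m>0$ for every $m\ne1$. It is unstable if $Q_m(v)<0$ for some $m$.

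Let $D_m$ be the norm of the functional $\chi\mapsto Q_m(\chi,v)$ with respect to $\|\chi\|_{H^1}$. From (22),

$$Q_m>0\quad\text{whenever}\quad Q_m(v)>D_m^2/c_0.\tag{23}$$

**One dimension.** The even and odd convolutions differ by the operator $K$ with kernel $2f(r_1+r_2)$. Integration by parts gives

$$Q_0(\chi,v)=-\chi(0)v'(0)+2\epsilon(u\chi,KV).$$

The square $r_1,r_2<R/2$ contributes $O(R^{-1-2s})$ to $(V,KV)$. Rule 2 therefore yields

$$Q_0(v)=\epsilon A(2R)^{-n}[1+o(1)].$$

Splitting the integral at $r_2=R/2$ also gives $\|K\rho\|_\infty\le CR^{-n}$ and $\|K\rho\|_{L^1}\le CR^{-s}$. So $D_0^2\le C(R^{-2n}+\epsilon^2R^{-n-s})$, which is $o(\epsilon R^{-n})$ if $\epsilon R\ge1$. By (23), these structures are stable for large $R$.

**Two dimensions: deformations of the front.** For $m\ne1$ put $M=m^2-1$, and let $K_m$ have kernel $(f_1-f_m)/M$. Then

$$Q_m(\psi)=Q_1(\psi)+M\big[(\psi,r^{-2}\psi)-2\epsilon(u\psi,K_mu\psi)\big].\tag{24}$$

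In particular $Q_m(v)=M\beta_m$, where

$$\beta_m=I-2\epsilon(V,K_mV)=I-\epsilon\int_0^{2\pi}b_m\,q^2J\,d\theta,\tag{25}$$

$$J(\theta)=\mathcal A\big[\bar r^2f(\sqrt{y^2+\bar r^2q^2})\big],\qquad b_m=\frac{\cos\theta-\cos m\theta}{M(1-\cos\theta)}.$$

We have $b_0=1$, so $\beta_0$ is the quantity defined in (20). For $m\ge2$, Fejér's identity gives

$$b_m=\frac1{m+1}+\frac2M\sum_{j=1}^{m-1}(m-j)\cos j\theta.\tag{26}$$

These weights are positive and sum to one. Thus $|b_m|\le1$, and the kernel of $K_m$ is dominated by the kernel $k$ of $K_0$.

*The case $n>3$.* Here $k\le C\bar r^{-3}$, so $\mathcal A[\bar r^2k]=O(1/R)$ and $R\beta_0=\tau+o(1)$. Then $Q_0(v)=-\beta_0<0$, and the structure is radially unstable.

For $n\le3$ we use

$$0<J\le CR^2(1+Rq)^{-n},\qquad R^sq^nJ\to A/4\ \text{ for }0<\theta<2\pi.\tag{27}$$

To check this, let $\Psi=(\bar r/R)^2(1+Rq)^nf(\sqrt{y^2+\bar r^2q^2})$. It is at most $C\max\{(\bar r/R)^2,(R/\bar r)^s\}$, so it is admissible uniformly in $\theta$. Rules 1 and 2 give the upper bound and the limit.

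For positivity, the square $|z_1|,|z_2|\le1$ contributes to $\mathcal A[\Psi]$ at least a positive constant independent of $\theta$. Choose $Z$ in (10) so that the contribution from outside $|z_1|,|z_2|\le Z$ is smaller than this constant. For small $\delta$, $V$ has one sign on $|z|\le Z$, and so $\mathcal A[\Psi]>0$.

*The case $2<n<3$.* By (27), $R^sq^2J\to\frac A4q^{-s}$ in $L^1(d\theta)$. With (11) and (16), uniformly in $m$,

$$\frac{R\beta_m}\tau=1+o(1)-[\gamma_m+o(1)]\Big(\frac R{R_-}\Big)^{1-s},\qquad\gamma_m=\frac1{C_s}\int_0^{2\pi}b_mq^{-s}d\theta.\tag{28}$$

The classical Fourier coefficients

$$a_j=\frac1{C_s}\int_0^{2\pi}q^{-s}\cos j\theta\,d\theta=\prod_{i=1}^j\frac{2i-2+s}{2i-s}$$

decrease with $j$. We have $\gamma_0=1$, and (26) gives

$$\gamma_2=\tfrac13+\tfrac23a_1=\frac{2+s}{3(2-s)},\qquad\gamma_m\le\tfrac14+\tfrac34a_1<\gamma_2\quad(m\ge3).$$

We define $R_+=\gamma_2^{-1/(1-s)}R_-$.

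*The case $n=3$.* For fixed $m$ and $R\ge\epsilon^{-2}$, Eqs. (20), (25) and (27) give

$$R\beta_m=\frac{\epsilon A}2\Big[\ell_m-\log\frac R{R_-}+o(1)\Big],\qquad\ell_m=\int_0^{2\pi}\frac{1-b_m}{2q}\,d\theta.\tag{29}$$

Since

$$\int_0^{2\pi}\frac{1-\cos j\theta}{2q}\,d\theta=2\sum_{i=1}^j\frac1{2i-1},$$

we obtain $\ell_0=0$, $\ell_2=\frac43$, and $\ell_m\ge\frac32$ for $m\ge3$. We define $R_+=e^{4/3}R_-$.

For high modes, $J>0$ and $b_m\to0$ pointwise on $(0,2\pi)$. Because $\int d\theta/q=\infty$, Fatou's lemma gives

$$R(\beta_m-\beta_0)/\epsilon\to\infty\qquad\text{as }m\to\infty\text{ and }\delta\to0\text{ jointly}.\tag{30}$$

For $R\le\epsilon^{-2}$, Eqs. (11) and (18) give $R\beta_0=\tau+o(1)$.

Now fix a small $h>0$. In both cases, for small $\delta$, we have $\beta_0>0$ when $R\le(1-h)R_-$, and $\beta_2<0$ when $R\ge(1+h)R_+$. This proves instability on both sides.

**Two dimensions: arbitrary perturbations.** It remains to pass from the sign of $Q_m(v)$ to the positivity of $Q_m$. Let $R_-\le R\le2R_+$. Then $1/R\le C\epsilon$, and the bounds on $k$ together with rule 1 give $\epsilon(\rho,K_0\rho)\le C/R$.

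First consider a fixed mode. Let $\nu=s$ if $s<1$, and $\nu=\frac34$ if $s=1$. Then $k\le C\bar r^{-2-\nu}$, and so

$$K_0\rho\le C\min\{\rho,\ r^{-1-\nu/2}R^{-\nu/2}\}.$$

Using the first bound for $r<R/2$ and the second elsewhere, we find

$$\epsilon^2\|K_mV\|^2\le C\epsilon^2R^{-2\nu}\le CR^{-3/2}.$$

Also $|(\chi,v/r^2)|\le CR^{-1}\|\chi\|_{H^1}$, by (8) and the embedding $H^1\subset L^3$ on the unit disk. Thus $D_m^2\le CM^2R^{-3/2}$, and (23) gives

$$Q_m>0\quad\text{if}\quad\operatorname{sign}(M)\,R\beta_m>C|M|R^{-1/2}.\tag{31}$$

We also need a criterion that is uniform in $m\ge2$. In (24), replace $M/r^2$ by the smaller potential $W=\min(M/r^2,\Lambda\epsilon)$, where $\Lambda$ is a large constant. The operator $MK_m$ has norm at most 2. Inserting $\psi=av+\chi$ and absorbing the cross terms by (22) yields

$$Q_m(\psi)\ge\tfrac12c_0\|\chi\|^2+a^2S,$$

$$S=(1-C\Lambda\epsilon)(v,Wv)-2\epsilon M(V,K_mV)-C\epsilon^2\|MK_mV\|^2 .$$

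Note that $|MK_mV|\le C\min(\rho,MK_0\rho)$ and $\|\rho\|^2\le CR$. There are two ranges of $M$.

- If $M\ge\Lambda\epsilon R^2/4$, then $W\ge\Lambda\epsilon/16$ for $r\le2R$. The first term of $S$ is at least $\Lambda\epsilon R/C$, while the others are $O(\epsilon R)$ independently of $\Lambda$. We fix $\Lambda$ so that $S>0$ for small $\epsilon$.
- If $M<\Lambda\epsilon R^2/4$, then $W=M/r^2$ for $r\ge R/2$, and (8) gives $(v,Wv)\ge M(I-CR^{-2})$. Since $\|MK_mV\|^2\le CM(\rho,K_0\rho)$, we obtain $S\ge M(\beta_m-C\epsilon/R)$.

Therefore, with $C$ independent of $m$,

$$Q_m>0\quad\text{if}\quad m\ge2\ \text{ and }\ R\beta_m>C\epsilon.\tag{32}$$

Now take $(1+h)R_-\le R\le(1-h)R_+$.

For $n<3$, Eq. (28) bounds $-R\beta_0$, and all $R\beta_m$ with $m\ge2$, below by one positive constant. Criterion (31) handles $m=0$, and (32) handles the other modes.

For $n=3$, Eqs. (20), (30) and (32) handle all $m$ beyond some fixed $m_0$. The remaining modes satisfy (31), by (29) and because $R^{-1/2}=o(\epsilon)$. This proves stability in both cases.

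### C. Bifurcation diagram

Along the stable branch, the size is monotone in the aridity. Indeed, differentiating the stationary problem in $R$ gives

$$L\,\partial_Ru=(\partial_R\eta)\,u(1-u),\qquad(\partial_Ru)(R)=-v(R)\ne0 .$$

If $\partial_R\eta$ vanished, (7) would make $\partial_Ru$ a radial eigenfunction with eigenvalue zero, contradicting $Q_0>0$. So $d\mu/dR$ has one sign, and Eqs. (13), (15) and (21) show that it is negative.

Noncircular states appear at the upper end of this branch. For $|R/R_+-1|\le h$ with $h$ small, the argument above still gives $Q_m>0$ for $m=0$ and $m\ge3$. Restrict $L$ to functions that are even in both Cartesian coordinates, which removes the translations.

The top eigenvalue $\lambda_2(R)$ of the mode $\cos2\theta$ is simple and isolated, by (22) and $Q_2(v)=o(\|v\|^2)$. It is continuous in $R$ and changes sign. The operator $L$ is invertible on the orthogonal complement of its eigenfunction $\psi_2$. A Lyapunov–Schmidt reduction for states $u+t\psi_2+O(t^2)$ therefore leaves the single equation $t[\lambda_2(R)+O(t)]=0$, with a continuous bracket. By the intermediate value theorem, it has a root $R$ for every small $t\ne0$.

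We have proved the following.

**Theorem.** *Fix $\sigma>0$, $n>d$ and a small $h>0$. There are $\epsilon_0,R_0>0$ such that, for $0<\epsilon\le\epsilon_0$ and $R\ge R_0$, Eq. (1) has a positive fairy circle and a positive patch of radius $R$. Each is locally unique together with its aridity. Both have the following properties.*

*(i) If $d=1$, they are stable when $\epsilon R\ge1$. At fixed $\epsilon$, a stable structure exists for every small $\mu>0$, and its width satisfies*

$$2R=\left[\frac{3\epsilon N_n\sigma^n}{(n-1)\mu}\right]^{1/(n-1)}[1+o(1)]\qquad(\mu\to0).$$

*(ii) If $d=2$ and $2<n\le3$, let $R_-$ be given by (16) or (19), and let*

$$\frac{R_+}{R_-}=\begin{cases}\big[3(4-n)/n\big]^{1/(3-n)},&n<3,\\ e^{4/3},&n=3.\end{cases}\tag{33}$$

*The structures are radially unstable for $R\le(1-h)R_-$, stable for $(1+h)R_-\le R\le(1-h)R_+$, and elliptically unstable for $R\ge(1+h)R_+$. In the stable range, $R$ decreases strictly with $\mu$ and obeys (15) or (21). Noncircular stationary states bifurcate at a radius within $hR_+$ of $R_+$.*

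*(iii) If $d=2$ and $n>3$, they are radially unstable.*

For $d=1$ and $n=2$, part (i) gives the coefficient $3\epsilon\sigma/\pi$ predicted in [2].

In the plane, Eqs. (15) and (21) show that $\mu(R)$ has a fold near $R_-$. To leading order, the stable range of aridity is $\mu_{\min}<\mu<\mu_{\max}$, where

$$\mu_{\max}=\begin{cases}\dfrac{3-n}{\sqrt2\,(n-2)R_-},&n<3,\\[2mm]3\epsilon A/R_-,&n=3,\end{cases}\qquad\frac{\mu_{\min}}{\mu_{\max}}=\frac{n+4}n\,\frac{R_-}{R_+}.$$

As aridity increases, stable fairy circles appear at the fold, grow, and become elliptically unstable before the Maxwell point $\alpha=\frac12$. Beyond that point, patches become stable at their largest size and then shrink until the fold.

The ratio (33) depends on neither $\epsilon$ nor $\sigma$, and it varies little with $n$. It can be written as

$$\log\frac{R_+}{R_-}=\frac1{1-s}\int_s^1\frac{4\,dt}{4-t^2},$$

so it increases from 3 to $e^{4/3}$ as $n$ goes from 2 to 3. The formulas give these values:

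| $n$ | $R_+/R_-$ | $\mu_{\min}/\mu_{\max}$ |
|---|---|---|
| 2.2 | 3.07 | 0.92 |
| 2.5 | 3.24 | 0.80 |
| 3 | 3.79 | 0.62 |

## V. Conclusions

We have proved that Lorentzian competition stabilizes fairy circles and localized patches in the Nagumo model, and that the outcome depends on the dimension. On the line, every exponent $n>1$ gives stable structures, and their width diverges at the Maxwell point. In the plane, at small intensity, a decay slower than exponential is not sufficient. Large circular structures can be stable only for $n\le3$, and their diameters then span a factor between 3 and 3.8.

Reference [3] reports a factor of about 4 in simulations and quotes a factor of about 5 from field data. This comparison is only indicative, since those simulations use another model, at finite intensity and with a faster-decaying kernel.

Our theorem concerns a single structure of large radius, and we have not estimated $\epsilon_0$. It does not exclude stable circles with $n>3$ at larger intensity. The stability of the noncircular states and the interaction between several structures remain open.

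## References

[1] C. Fernandez-Oto, M. G. Clerc, D. Escaff, and M. Tlidi, Phys. Rev. Lett. **110**, 174101 (2013).

[2] D. Escaff, C. Fernandez-Oto, M. G. Clerc, and M. Tlidi, Phys. Rev. E **91**, 022924 (2015); arXiv:1501.03958.

[3] C. Fernandez-Oto, M. Tlidi, D. Escaff, and M. G. Clerc, Phil. Trans. R. Soc. A **372**, 20140009 (2014). The figures quoted are from arXiv:1306.4848.

[4] A. A. Thiele, Bell Syst. Tech. J. **48**, 3287 (1969).

[5] H. M. McConnell, Annu. Rev. Phys. Chem. **42**, 171 (1991); R. E. Goldstein and D. P. Jackson, J. Phys. Chem. **98**, 9626 (1994).

[6] A. Figalli, N. Fusco, F. Maggi, V. Millot, and M. Morini, Commun. Math. Phys. **336**, 441 (2015); arXiv:1403.0516.

[7] A. Di Castro, M. Novaga, B. Ruffini, and E. Valdinoci, *Non-local isoperimetric problems*, arXiv:1406.7545.

[8] C. B. Muratov and T. M. Simon, Commun. Math. Phys. **372**, 1059 (2019); arXiv:1808.09109.

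[9] D. J. Hill, *Existence of localised radial patterns in a model for dryland vegetation*, arXiv:2107.12678.

[10] E. Byrnes, P. Carter, A. Doelman, and L. Liu, *Large amplitude radially symmetric spots and gaps in a dryland ecosystem model*, arXiv:2208.13167.

[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981).

[12] J. Prüss, G. Simonett, and R. Zacher, J. Differential Equations **246**, 3902 (2009).
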